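\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\newtheorem{cmain}[main]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bb}{\mathcal B}
\newcommand{\ee}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The dimension of the non-matching set]{The Hausdorff dimension of the non-matching set of $\beta x+\alpha \pmod 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37E05, Secondary: 28A78, 11A63, 11R06}

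\begin{abstract}
For $\beta>1$ let $A_\beta$ be the set of $\alpha$ for which the map $x\mapsto\beta x+\alpha\pmod 1$ does not have matching. Bruin, Carminati and Kalle (2017) left open the Hausdorff dimension of $A_\beta$ for multinacci numbers of degree at least four, and stated that it is less than one for the tribonacci number. We prove that it equals one for every multinacci number of degree at least three, the tribonacci number included, and for the plastic number. In contrast, it is less than one for every generalised multinacci number larger than two. Both facts come from a theorem valid for all Pisot slopes: the parameters at which the non-matching set has local dimension one are exactly those at which a natural equivalence relation bifurcates.
\end{abstract}

\keywords{Matching; bifurcation sets; local dimension; survivor set; Pisot numbers.}
\maketitle

\section{Introduction}

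Given $\beta>1$ and $\alpha\in[0,1)$, the generalised $\beta$-transformation is the map
\[
T_{\beta,\alpha}:[0,1)\to[0,1);\quad x\mapsto \beta x+\alpha\pmod 1.
\]
It has \emph{matching} if $T_{\beta,\alpha}^n(0^+)=T_{\beta,\alpha}^n(1^-)$ for some $n\ge1$. Matching often replaces a Markov partition; for instance, it makes the invariant density a step function. Bruin, Carminati and Kalle \cite{BCK} began the study of the \emph{non-matching set}
\[
A_\beta:=\{\alpha\in[0,1): T_{\beta,\alpha}\text{ does not have matching}\},
\]
and found its Hausdorff dimension for quadratic Pisot slopes.

\begin{theorem}[\cite{BCK}]\label{th:bck}
If $\beta$ is a Pisot number with minimal polynomial $x^2-kx\pm d$, where $d\ge 1$, then $\dim_HA_\beta=\log d/\log\beta$.
\end{theorem}

In higher degree the test cases have been the \emph{generalised multinacci numbers}. For integers $q\ge1$ and $m\ge2$ let $\beta_{q,m}$ be the root in $(q,q+1)$ of
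\[
x^m-q(x^{m-1}+\cdots+x+1).
\]
This polynomial is irreducible and $\beta_{q,m}$ is a Pisot number \cite{Brauer}. The multinacci numbers are those with $q=1$. For the tribonacci number $\beta_{1,3}$ it is stated in \cite[Section 5]{BCK} that $0<\dim_HA_\beta<1$, and the dimension for $\beta_{1,m}$ with $m\ge4$ is left open there. The numerical estimates of the box dimension in \cite{BCK} are $0.66$ for $\beta_{1,3}$, $0.76$ for $\beta_{1,4}$, and $0.93$ for the plastic number, the real root of $x^3=x+1$. Later Bruin and Keszthelyi \cite{BKe} proved again that $A_\beta$ is a null set for the tribonacci number, and Dajani and Huang \cite{DH} proved this for every $\beta_{q,m}$. Sun, Li and Ding \cite{SLD} studied the parameters for which the map has two branches. These works do not determine the dimension.

We solve the dimension problem for the multinacci numbers. The answer is not the one suggested by the numerical evidence.

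\begin{main}\label{main:1}
Let $\beta$ be a Pisot number with minimal polynomial $P$.
\begin{enumerate}[{\rm(i)}]
\item If $\beta<2$ and $|P(1)|\ne1$, then every neighbourhood of $\alpha=1/\beta$ meets $A_\beta$ in a set of Hausdorff dimension one.
\item If $\beta<\sqrt2$, then $\dim_HA_\beta=1$.
\item If $\beta=\beta_{q,m}$ with $q\ge2$, then $\dim_HA_\beta<1$.
\end{enumerate}
In particular, $\dim_HA_{\beta_{q,m}}=1$ if and only if $q=1$ and $m\ge3$.
\end{main}

Part (ii) covers the plastic number. Part (i) covers the tribonacci number, so the upper bound stated for that number in \cite{BCK} is incorrect. The results of \cite{BKe,DH} on Lebesgue measure are not affected.

To explain where the full dimension comes from, we change coordinates so that the branches stay fixed and the domain moves. For $s\in\R$ let $I_s:=[s,s+1)$ and
\[
T_s:\R\to I_s;\quad x\mapsto\beta x-\lfloor\beta x-s\rfloor .
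\]
Translation by $s$ conjugates $T_{\beta,\alpha}$ to $T_s|_{I_s}$, where $\alpha=(\beta-1)s\pmod 1$.

\begin{definition}\label{def:stable}
Let $x,y\in\R$ with $y-x\in\Z[\beta]$. We write $x\sim_sy$, and say that $x$ and $y$ \emph{merge}, if $T_s^n(x)=T_s^n(y)$ for some $n\ge0$. We write $x\approx_sy$ if $x+\eta\sim_sy+\eta$ for a dense set of $\eta$ in some neighbourhood of $0$. The parameter $s$ is \emph{stable} if $s\approx_ss+1$.
\end{definition}

Up to a countable set, $A_\beta$ corresponds to $A:=\{s\in\R:s\not\sim_ss+1\}$; see Section \ref{sec:prelim}. We consider a \emph{set-valued bifurcation set} and a \emph{dimension bifurcation set}:
\begin{align*}
\ee_\beta&:=\{s\in\R:\ s'\mapsto{\approx_{s'}}\text{ is not constant on any neighbourhood of }s\},\\
\bb_\beta&:=\Big\{s\in\R:\ \lim_{r\to0}\dim_H\big(A\cap(s-r,s+r)\big)=1\Big\}.
\end{align*}

\begin{main}\label{main:2}
For every Pisot number $\beta$,
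\[
\bb_\beta=\ee_\beta=\{s\in\R: s\text{ is not stable}\}.
\]
\end{main}

This gives a dichotomy for every Pisot slope. Let $L_n$ be the Lebesgue measure of the set of $s\in[0,1/(\beta-1))$ with $T_s^n(s)\ne T_s^n(s+1)$, and consider the condition
\begin{equation}\label{eq:C}
x\approx_sx+d\quad\text{for all }s,x\in\R\text{ and }d\in\Z[\beta].
\end{equation}
It is the analogue for the maps $T_s$ of the overlap coincidence condition of tiling theory \cite{Solomyak}.

\begin{cmain}\label{cor:3}
Let $\beta$ be a Pisot number. If \eqref{eq:C} holds, then $\dim_HA_\beta<1$ and $L_n$ decays exponentially. If \eqref{eq:C} fails, then $\dim_HA_\beta=1$ and $L_n\ge c/n$ for some $c>0$ and all $n\ge1$.
\end{cmain}

Our approach comes from the work of Baker and Kong \cite{BK} on the $\beta$-transformation with a hole, which goes back to Urba\'nski \cite{Urbanski}. They identify a set-valued and a dimension bifurcation set, and they bound the local dimension from below by placing a long power of a periodic word in front of a survivor set. The matching problem has no hole. However, replacing $T_s$ by $T_{s'}$ only affects the orbits that land between $s$ and $s'$ modulo $1$, and this interval plays the part of one.

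We borrow three further ideas. The relation $\approx_s$ is the dense stable equivalence used by Barge \cite{Barge}, and the maximal families in Lemma \ref{lem:algebraic} are modelled on the coincidence rank of \cite{BKw}. The congruence in Lemma \ref{lem:congruence} adapts the mechanism behind the multiple tilings of Kalle and Steiner \cite{KS} and Hejda \cite{Hejda}. The coding of differences by binary words in Lemma \ref{lem:multinacci} follows \cite{BCK,DH}.

Section \ref{sec:prelim} contains the basic properties of stable parameters. We prove Theorem \ref{main:2} and Corollary \ref{cor:3} in Section \ref{sec:two}, and Theorem \ref{main:1} in Section \ref{sec:one}. We close with some remarks and a conjecture.

\section{Preliminaries and stable parameters}\label{sec:prelim}

From now on $\beta$ is a Pisot number. The point $T_s(x)$ is the unique element of $\beta x+\Z$ in $I_s$, and we call $\lfloor\beta x-s\rfloor$ the first \emph{digit} of $x$. The map $T_s$ is right-continuous, and it is discontinuous exactly where $T_s(x)=s$. Translation by $1/(\beta-1)$ conjugates $T_s$ to $T_{s+1/(\beta-1)}$, so the sets $A$, $\bb_\beta$ and $\ee_\beta$ are periodic.

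If $y\in s+\Z[\beta]$, then $T_s^n(y)\in\beta^ns+\Z[\beta]$. Therefore
\begin{equation}\label{eq:generic}
\text{if }s\notin\Q(\beta),\text{ the points }T_s^n(y),\ n\ge1,\text{ are distinct and different from }s.
\end{equation}
For such $s$ the orbits of $s$ and $s+1$ avoid the discontinuities, so matching is equivalent to $s\sim_ss+1$. Thus $A_\beta$ and $A$ correspond outside the countable set $\Q(\beta)$.

By right-continuity, $x\sim_sy$ implies $x+\eta\sim_sy+\eta$ for all small $\eta\ge0$. Hence the dense set in Definition \ref{def:stable} contains an open dense set, and $\approx_s$ is an equivalence relation. We call an interval \emph{$d$-separated} if $x\not\sim_sx+d$ at each of its points. Then $x\not\approx_sx+d$ if and only if every neighbourhood of $x$ contains an open $d$-separated interval.

Let $D$ be the set of $d\in\Z[\beta]$ such that $|d|\le1$ and $|\sigma(d)|\le(\beta+2)/(1-|\sigma(\beta)|)$ for every embedding $\sigma$ of $\Q(\beta)$ other than the identity. It is finite and contains $1$.

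\begin{lemma}\label{lem:finite}
Let $d\in\Z[\beta]$ and $d_n:=T_s^n(x+d)-T_s^n(x)$. There is $n_0\ge1$, independent of $s$ and $x$, such that $d_n\in D$ for $n\ge n_0$. If $d\in D$, then $d_n\in D$ for all $n$.
\end{lemma}
\begin{proof}
We have $|d_{n+1}|<1$ and $d_{n+1}=\beta d_n-k_n$ for an integer $k_n$ with $|k_n|\le\beta|d_n|+1$. So $|\sigma(d_{n+1})|\le|\sigma(\beta)||\sigma(d_n)|+\beta+1$ whenever $|d_n|\le1$. Since $|\sigma(\beta)|<1$, both assertions follow.
\end{proof}

The relation attached to a stable parameter is preserved by all nearby maps.

\begin{lemma}\label{lem:invariance}
Let $s_0$ be stable, and write $\approx$ for $\approx_{s_0}$. Choose $\ep_0\in(0,1/2)$ such that $v\approx v+1$ whenever $|v-s_0|<\ep_0$. If $|s-s_0|<\ep_0$ and $y-x\in\Z[\beta]$, then
\[
x\approx y\quad\Longleftrightarrow\quad T_s(x)\approx T_s(y).
\]
\end{lemma}
\begin{proof}
Write $\sim$ for $\sim_{s_0}$. For small $\eta$ the point $T_s(x)+\beta\eta$ lies in $(s_0-\ep_0,s_0+1+\ep_0)$ and differs from $T_{s_0}(x+\eta)$ by an integer. So these two points are equal, or they are $v$ and $v+1$ with $|v-s_0|<\ep_0$. Since $v\sim v+1$ for an open dense set of such $v$, we get $T_s(x)+\beta\eta\sim T_{s_0}(x+\eta)$ for an open dense set of small $\eta$. The same holds for $y$. For $\eta$ in both sets,
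\[
x+\eta\sim y+\eta\iff T_{s_0}(x+\eta)\sim T_{s_0}(y+\eta)\iff T_s(x)+\beta\eta\sim T_s(y)+\beta\eta. \qedhere
\]
\end{proof}

The construction in Proposition \ref{prop:unstable} needs the endpoint orbits of an unstable parameter to be eventually periodic. The next two lemmas provide this.

\begin{lemma}\label{lem:two-sided}
Let $s\notin\Q(\beta)$, $y\in s+\Z[\beta]$ and $d\in\Z[\beta]$. If $y+\eta\not\sim_sy+d+\eta$ for all small $\eta>0$, or for all small $\eta<0$, then this holds for all $\eta$ near $0$.
\end{lemma}
\begin{proof}
We treat $\eta>0$; the other case is the same. By \eqref{eq:generic} each $T_s^n$ is affine near $y$ and near $y+d$. Put $y_n:=T_s^n(y)$ and $d_n:=T_s^n(y+d)-y_n$. For $e\in D$ let $U_e$ be the interior of $\{x\in I_s\cap(I_s-e):x\not\sim_sx+e\}$. For large $n$ we have $d_n\in D$, and some interval $(y_n,y_n+\eta_n)$ lies in a component $C_n$ of $U_{d_n}$. If $y_n\in C_n$ for some $n$, the lemma follows by pulling back.

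Otherwise $y_n$ is the left endpoint of $C_n$ for all large $n$. The $y_n$ are distinct, so each component of each $U_e$ occurs at most once. As $D$ is finite, it follows that $|C_n|\to0$, and that only finitely many $C_n$ contain a discontinuity of $T_s$ or of $T_s(\cdot+d_n)$. For the remaining $n$, the map $T_s$ sends $C_n$ affinely onto an interval in $U_{d_{n+1}}$ with left endpoint $y_{n+1}$. Thus $|C_{n+1}|\ge\beta|C_n|$ for all large $n$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:algebraic}
Every unstable parameter belongs to $\Q(\beta)$.
\end{lemma}
\begin{proof}
Let $s\notin\Q(\beta)$. Call a tuple $(z_1,\ldots,z_r)$ with differences in $\Z[\beta]$ \emph{free} if, for all $\eta$ in an open interval $W\ni0$, no two of the points $z_i+\eta$ merge. For large $n$ the numbers $T_s^n(z_i)-T_s^n(z_1)$ are then distinct elements of $D$, so $r\le\#D$. Take a free tuple with $r$ maximal.

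Since $T_s$ is expanding, there is a least $n\ge0$ such that $T_s^{n+1}$ is discontinuous at $z_i+\eta$ for some $i$ and some $\eta\in W$. The tuple $(T_s^n(z_j+\eta))_j$ is again free. Replacing our tuple by this one and relabelling, we may assume that $T_s(z_1)=s$. For $j\ge2$ the point $w_j:=T_s(z_j)\in s+\Z[\beta]$ is different from $s$, so $T_s$ is continuous at $z_j$. Hence no two entries of $(s,w_2,\ldots,w_r)+\eta$ merge when $\eta>0$ is small, and no two entries of $(s+1,w_2,\ldots,w_r)+\eta$ merge when $\eta<0$ is small. By Lemma \ref{lem:two-sided} both tuples are free.

If $s$ were unstable, there would be open $1$-separated intervals arbitrarily close to $s$. Then $(s,s+1,w_2,\ldots,w_r)+\eta$ would be free for a suitable small $\eta$, contradicting the maximality of $r$.
\end{proof}

\section{Proof of Theorem \ref{main:2}}\label{sec:two}

We deal with stable and unstable parameters in turn. Near a stable parameter, a definite proportion of the orbits that have not yet merged will do so within a bounded time.

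\begin{proposition}\label{prop:stable}
A stable parameter $s_0$ has a neighbourhood $U$ with the following properties.
\begin{enumerate}[{\rm(i)}]
\item $\dim_H(A\cap U)<1$, and the measure of $\{s\in U:T_s^n(s)\ne T_s^n(s+1)\}$ decays exponentially in $n$.
\item The relations $\approx_s$ and $\approx_{s_0}$ coincide for all $s\in U$.
\end{enumerate}
\end{proposition}

Both parts follow from one counting lemma, in which the parameter is either frozen or moves with the point.

\begin{lemma}\label{lem:count}
Let $s_0$ be stable. There are $\ep\in(0,\ep_0]$ and $\theta\in(1,\beta)$ with the following property. Let $Y\subset[s_0-1,s_0+2]$ be an interval and $d\in D$, with $t\approx_{s_0}t+d$ for all $t\in Y$. Let $s(t)$ be either constant or equal to $t$, with $|s(t)-s_0|<\ep$ on $Y$. Then
\[
\{t\in Y:T_{s(t)}^n(t)\ne T_{s(t)}^n(t+d)\}
\]
is a union of $O(\theta^n)$ intervals of length at most $3\beta^{-n}$.
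\end{lemma}
\begin{proof}
Put $x_n(t):=T_{s(t)}^n(t)$ and $d_n(t):=T_{s(t)}^n(t+d)-x_n(t)\in D$. By Lemma \ref{lem:invariance},
\begin{equation}\label{eq:stay}
x_n(t)\approx_{s_0}x_n(t)+d_n(t)\quad\text{for all }n\ge0,\ t\in Y.
\end{equation}
An \emph{$n$-piece} is a maximal subinterval of $Y$ on which the first $n$ digits of $t$ and of $t+d$ are constant. On an $n$-piece $d_n$ is constant and $x_n$ is affine with slope $\beta^n$. The \emph{size} of a subinterval of an $n$-piece is the length of its image under $x_n$; it is at most $3$.

First we bound the number of new pieces. Fix $N$ with $\beta^N\ge4(N+1)$. Inside an $n$-piece, a digit of order $n+j$, with $1\le j\le N$, can only change where $\beta^jx_n(t)-s(t)$ takes a value in a certain finite set. This set depends only on $\beta$, $s_0$ and $N$, because the digits are bounded and $d_n\in D$. Choose $\de\in(0,1)$ with $\beta^N\de$ smaller than every gap of this set. The function $\beta^jx_n(t)-s(t)$ is strictly increasing, and it varies by at most $\beta^N\de$ on a subinterval of size at most $\de$. Such a subinterval is therefore cut at most once for each $j$, and meets at most $N+1$ of the $(n+N)$-pieces.

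Let $Z_n$ be the number of $n$-pieces with $d_n\ne0$, and $V_n$ their total size. Put $z_n:=\de\beta^{-n}Z_n$ and $v_n:=\beta^{-n}V_n$. Then $v_n$ is non-increasing, and $Z_{n+N}\le(N+1)(Z_n+V_n/\de)$ gives $z_{n+N}\le(z_n+v_n)/4$. Hence for every positive multiple $M$ of $N$,
\begin{equation}\label{eq:z}
z_{n+M}\le\tfrac14z_n+\tfrac13v_n.
\end{equation}

Next we find points that merge. Consider the finitely many pairs $(G,e)$, where $G=[i\de/3,(i+1)\de/3]\subset[s_0-1,s_0+2]$ with $i\in\Z$, where $e\in D$, and where $x\approx_{s_0}x+e$ for all $x\in G$. For each pair choose $x$ in the interior of $G$ such that $x\sim_{s_0}x+e$ and the $T_{s_0}$-orbits of $x$ and $x+e$ avoid the discontinuities. This is possible because the merging points have non-empty interior and only countably many points are excluded. By continuity there are a multiple $M$ of $N$ and $\rho\in(0,\de)$ such that, for each of the chosen points, $[x,x+\rho]\subset G$ and
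\[
T_s^M(x')=T_s^M(x'+e)\quad\text{whenever }x'\in[x,x+\rho],\ |s-s_0|<\rho.
\]
Let $\ep:=\min\{\rho,\ep_0\}$. An $n$-piece of size $\ell$ contains at least $\ell/\de-1$ disjoint subintervals of size $\de$. By \eqref{eq:stay} each of them contains a subinterval of size $\rho$ on which $d_{n+M}=0$. With $c:=\rho/\de\in(0,1)$ this gives
\begin{equation}\label{eq:v}
v_{n+M}\le(1-c)v_n+cz_n.
\end{equation}
By \eqref{eq:z} and \eqref{eq:v}, the quantity $\max\{2z_n,v_n\}$ is multiplied by at most $\max\{11/12,\,1-c/2\}$ when $n$ increases by $M$. So $Z_n=O(\theta^n)$ for some $\theta\in(1,\beta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
Let $U:=(s_0-\ep,s_0+\ep)$. Lemma \ref{lem:count} with $Y=U$, $d=1$ and $s(t)=t$ gives (i), with $\dim_H(A\cap U)\le\log\theta/\log\beta$.

For (ii) fix $s\in U$, and suppose that $x\approx_{s_0}x+d$. Split a small neighbourhood of $x$ into finitely many intervals on which the first $n_0$ digits of $t$ and $t+d$ under $T_s$ are constant. By Lemmas \ref{lem:finite} and \ref{lem:invariance}, we may apply Lemma \ref{lem:count} with constant parameter $s$ to their images under $T_s^{n_0}$. So $t\sim_st+d$ for almost every $t$ near $x$, and $x\approx_sx+d$. Conversely, $t\sim_st+d$ implies $t\approx_{s_0}t+d$ by Lemma \ref{lem:invariance}. If this holds for a dense set of $t$ near $x$, then $x\approx_{s_0}x+d$.
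\end{proof}

We now turn to unstable parameters.

\begin{proposition}\label{prop:unstable}
If $s$ is unstable, then $s\in\bb_\beta$, and $L_n\ge c/n$ for some $c>0$ and all $n\ge1$.
\end{proposition}

For an interval $J$ and $\rho>0$ define the survivor set
\[
K(J,\rho):=\big\{x\in J:\dist(T_s^n(x),s+\Z)\ge\rho\text{ and }\dist(T_s^n(x+1),s+\Z)\ge\rho\ \ \forall n\ge1\big\}.
\]

\begin{lemma}\label{lem:survivor}
For every $s$ and every non-degenerate interval $J$ we have $\sup_{\rho>0}\dim_HK(J,\rho)=1$.
\end{lemma}
\begin{proof}
Fix a large $N$, and let $C$ be the set of $y\in\R$ with $T_s^j(y)=s$ for some $1\le j\le N$. This set is locally finite and has period $1/\beta$. So there is $\de\in(0,|J|)$ such that distinct points of $C$ are more than $3\de$ apart. Put $\rho:=\de\beta^{-N}$.

Let $G$ be a closed interval of length $\de$, and let $e\in\R$. Place $\lfloor\beta^N\rfloor$ non-overlapping closed intervals of length $\rho$ in $G$, and discard those within distance $\rho$ of $C\cup(C-e)$. At most two points of this set are involved, so at most $8$ intervals are discarded. If $G'$ is kept, then $T_s,\ldots,T_s^N$ are affine on the $\rho$-neighbourhoods of $G'$ and $G'+e$, with values in $I_s$. Hence the first $N$ images of $G'$ and $G'+e$ stay at distance at least $\rho$ from $s+\Z$. Their $N$-th images are two intervals of length $\de$, so the step can be repeated.

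Starting from $G\subset J$ and $e=1$, we obtain a subset of $K(J,\rho)$ in whose construction each interval is replaced by at least $\lfloor\beta^N\rfloor-8$ non-overlapping subintervals of relative length $\beta^{-N}$. Its Hausdorff dimension is at least $\log(\lfloor\beta^N\rfloor-8)/(N\log\beta)$, which tends to $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unstable}]
Open $1$-separated intervals accumulate at $s$ from at least one side. Fix such a side. Throughout the proof $\eta\ne0$ has the corresponding sign. Put
\[
x_n:=\lim_{\eta\to0}T_s^n(s+\eta),\qquad y_n:=\lim_{\eta\to0}T_s^n(s+1+\eta).
\]
By Lemma \ref{lem:algebraic} these numbers lie in $\frac1k\Z[\beta]$ for a fixed integer $k$. They are bounded, and so are their conjugates, as in Lemma \ref{lem:finite}. Hence they take finitely many values. Each pair $(x_n,y_n)$ determines the next, so there are $a,p\ge1$ with $(x_{a+p},y_{a+p})=(x_a,y_a)$.

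Choose $c_0\in(0,1/2)$ such that each $x_n$ and $y_n$ either belongs to $s+\Z$ or is at distance at least $c_0$ from it. For $n\ge1$, a term in $s+\Z$ equals $s$ if we approach from the right, and $s+1$ if we approach from the left. Therefore
\begin{equation}\label{eq:follow}
T_s^n(s+\eta)=x_n+\beta^n\eta,\quad T_s^n(s+1+\eta)=y_n+\beta^n\eta\qquad\text{if }\beta^n|\eta|<c_0.
\end{equation}
Put $\eta_0:=\beta^{-a}c_0/2$. Choose an open interval $J$ on the chosen side of $0$ such that $|\eta|<\eta_0$ on $J$ and $s+J$ is $1$-separated.

We now insert $j$ copies of the period. For $\eta\in J$ and $j\ge0$ let
\[
s':=s+\beta^{-jp}\eta .
\]
By \eqref{eq:follow}, the images of $s'$ and $s'+1$ under $T_s^{a+jp}$ are $T_s^a(s+\eta)$ and $T_s^a(s+1+\eta)$. In particular $s'\not\sim_ss'+1$.

To pass from $T_s$ to $T_{s'}$, call the closed $|s'-s|$-neighbourhood of $s+\Z$ the \emph{hole}. If $T_s(y)$ is not in the hole, then it lies in $I_{s'}$, so $T_{s'}(y)=T_s(y)$. The $T_s$-orbits of $s'$ and $s'+1$ avoid the hole at the times $1\le n\le a+jp$. Indeed, by \eqref{eq:follow} their distance from $s+\Z$ is either equal to $\beta^n|s'-s|$ or at least $c_0/2$, and both numbers exceed $|s'-s|$. After time $a+jp$ they follow the orbits of $s+\eta$ and $s+1+\eta$.

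Consequently, if $s+\eta\in K(s+J,\rho)$ and $\beta^{-jp}\eta_0<\rho$, then the two orbits never enter the hole. They are then also $T_{s'}$-orbits, and $s'\in A$. Letting $j\to\infty$, we see that every neighbourhood of $s$ contains an affine copy of $K(s+J,\rho)$ lying in $A$. Lemma \ref{lem:survivor} gives $s\in\bb_\beta$.

Finally, the images of Lebesgue measure under the iterates of a piecewise affine expanding interval map have uniformly bounded densities \cite{LY}. So there is $C>0$ such that, for all $i\ge1$ and $h>0$, the set of $\eta\in J$ for which $T_s^i(s+\eta)$ or $T_s^i(s+1+\eta)$ is within $h$ of $s+\Z$ has measure at most $Ch$. Given $n$, let $j\ge0$ be least with $Cn\beta^{-jp}\eta_0\le|J|/2$. For at least half of the $\eta\in J$, the orbits of $s'$ and $s'+1$ avoid the hole up to time $n$, and so $T_{s'}^n(s')\ne T_{s'}^n(s'+1)$. These $s'$ form a set of measure at least $\beta^{-jp}|J|/2\ge c/n$. By periodicity the bound on $L_n$ follows, after decreasing $c$ if necessary.
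\end{proof}

\begin{proof}[Proof of Theorem \ref{main:2}]
By Proposition \ref{prop:stable} a stable parameter belongs to neither $\bb_\beta$ nor $\ee_\beta$. Let $s$ be unstable. Then $s\in\bb_\beta$ by Proposition \ref{prop:unstable}. Suppose that $\approx_{s'}$ equals $\approx_s$ for all $s'$ near $s$. By Lemma \ref{lem:algebraic} we then have $s'\approx_ss'+1$ for a dense set of $s'$ near $s$. This makes $s$ stable, a contradiction. So $s\in\ee_\beta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3}]
We first show that \eqref{eq:C} holds if and only if every parameter is stable. One direction is immediate. If every parameter is stable, then $\approx_s$ is locally constant by Proposition \ref{prop:stable}, so it is a single relation $\approx$ independent of $s$. Taking $s=x$ gives $x\approx x+1$ for all $x$. Hence $\beta x\approx T_s(x)$, and Lemma \ref{lem:invariance} shows that $x\approx y$ implies $\beta x\approx\beta y$. Thus $x\approx x+\beta^k$ for all $x$ and all $k\ge0$, which gives \eqref{eq:C}.

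If every parameter is stable, cover one period by finitely many of the neighbourhoods in Proposition \ref{prop:stable}. Otherwise apply Proposition \ref{prop:unstable}.
\end{proof}

\section{Proof of Theorem \ref{main:1}}\label{sec:one}

It remains to decide whether unstable parameters exist. We give two obstructions to merging, and then show that there is no obstruction for $\beta_{q,m}$ with $q\ge2$.

\begin{lemma}\label{lem:congruence}
If $\beta<2$ and $|P(1)|\ne1$, then $s=-1/\beta$ is unstable.
\end{lemma}
\begin{proof}
Write $T=T_s$. For $x\in I_s=[-1/\beta,1-1/\beta)$ we have $\beta x\in[-1,\beta-1)$, so the digit $k$ of $x$ is $-1$, $0$ or $1$. If $k=-1$, then $x<0$ and $Tx=\beta x+1\ge0$. If $k=0$, then $x$ and $Tx$ have the same sign. If $k=1$, then $x>0$ and $Tx<\beta-2<0$. In all cases $k=\mathbf 1_{Tx<0}-\mathbf 1_{x<0}$. So the function $\psi(x):=x+\mathbf 1_{x<0}$ satisfies
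\begin{equation}\label{eq:psi}
\psi(Tx)=\psi(x)+(\beta-1)x\qquad\text{for all }x\in I_s .
\end{equation}
Hence, for $x,y\in I_s$ with $y-x\in\Z[\beta]$, the class of $\psi(y)-\psi(x)$ in the ring
\[
\Z[\beta]/(\beta-1)\cong\Z/P(1)\Z
\]
is unchanged when $T$ is applied to both points. If $x$ and $y$ merge, this class is zero.

Now let $x=s+\eta$ with $\eta<0$ small. Then $Tx=\beta\eta<0$, so $\psi(Tx)=\beta\eta+1$. The point $x+1$ is positive and lies in $I_s$, so \eqref{eq:psi} gives $\psi(T(x+1))=\beta(x+1)=\beta-1+\beta\eta$. The difference is $\beta-2\equiv-1$, which is non-zero since $|P(1)|\ne1$. Thus $x\not\sim_sx+1$ on a left neighbourhood of $s$.
\end{proof}

The second obstruction is the familiar renormalisation of period two; see \cite{Glendinning}.

\begin{lemma}\label{lem:renorm}
If $\beta<\sqrt2$, then \eqref{eq:C} fails.
\end{lemma}
\begin{proof}
Take $\alpha=1-\beta/2$, and move the centre of the interval to $0$. The map becomes $u\mapsto\beta u+\frac12$ on $[-\frac12,0)$ and $u\mapsto\beta u-\frac12$ on $[0,\frac12)$. With $a:=(\beta-1)/2$ put
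\[
J_0:=[-a,a),\qquad J_1:=[-\tfrac12,\beta a-\tfrac12)\cup[\tfrac12-\beta a,\tfrac12).
\]
The image of $J_0$ is $J_1$, and the image of $J_1$ is $[-a,\beta^2a-a)\cup[a-\beta^2a,a)$. Since $\beta^2<2$, the latter set lies in $J_0$, and $J_0\cap J_1=\emptyset$. So no point of $J_0$ merges with a point of $J_1$. As $\Z[\beta]$ is dense in $\R$, there are $d\in\Z[\beta]$ and an open interval in $J_0$ whose translate by $d$ lies in $J_1$. This interval is $d$-separated.
\end{proof}

\begin{lemma}\label{lem:multinacci}
If $\beta=\beta_{q,m}$ with $q\ge2$, then every parameter is stable.
\end{lemma}
\begin{proof}
Note that $1+\sqrt3\le\beta<q+1$. Fix $s$ and identify $I_s$ with the circle $\R/\Z$. For a word $w=w_1\ldots w_m\in\{0,1\}^m$ let
\[
\vartheta(w):=q\sum_{i=1}^mw_i\beta^{-i}.
\]
Then $\vartheta(0^m)=0$ and $\vartheta(1^m)=1$, while $0<\vartheta(w)<1$ for all other words. Call an arc \emph{$w$-separated} if, for all but countably many of its points $x$, the representatives in $I_s$ of $x$ and $x+\vartheta(w)$ do not merge. A constant word has no separated arcs.

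For a non-constant word $w$, split the circle into
\[
\Gamma_0:=[s,s+1-\vartheta(w))\quad\text{and}\quad\Gamma_1:=[s+1-\vartheta(w),s+1).
\]
For $x\in\Gamma_i$ the two representatives differ by $\vartheta(w)-i$. Since $\beta=q+1-q\beta^{-m}$, we have
\[
\beta(\vartheta(w)-i)\equiv\vartheta(w_2\ldots w_mi)\pmod1 .
\]
So $T_s$ maps a $w$-separated arc of length $\ell$ in $\Gamma_i$ onto a $(w_2\ldots w_mi)$-separated arc of length $\min\{1,\beta\ell\}$.

We call $\Gamma_{w_1}$ the \emph{major} arc. It has length at least $q/\beta$, and it leads to the rotated word $w':=w_2\ldots w_mw_1$. The other arc is the \emph{minor} arc, and we denote its length by $b(w)$. From the definition of $\vartheta$,
\begin{equation}\label{eq:minor}
b(w')=\beta\, b(w)\ \text{ if }w_2=w_1,\qquad b(w)\ge q/\beta^2\ \text{ if }w_2\ne w_1.
\end{equation}

Suppose that $s$ is unstable. Since $T_s(x+1)-T_s(x)\equiv\beta\equiv\vartheta(1^{m-1}0)\pmod 1$, there is a separated arc. Let $\ell_*>0$ be the supremum of the lengths of separated arcs, over all words. We distinguish two cases.

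Case (I). $\ell_*\le1-1/\beta$. Then $\ell_*<q/\beta$, so no separated arc contains a major arc. Also, a separated arc contained in $\Gamma_0$ or $\Gamma_1$ has length at most $\ell_*/\beta$. Take a $w$-separated arc of length $\ell>0.99\,\ell_*$. As $\ell>2\ell_*/\beta$, it is cut into three parts. The middle part is the minor arc, and the two outer parts lie in the major arc. Thus
\[
\ell-2\ell_*/\beta\le b(w)\le\ell_*/\beta<q/\beta^2.
\]
By \eqref{eq:minor} we get $b(w')=\beta\,b(w)\ge(0.99\beta-2)\ell_*>\ell_*/\beta$. So no $w'$-separated arc contains the minor arc of $w'$. Such an arc is therefore cut into at most two parts, and has length at most $2\ell_*/\beta$. However, the image of the longer outer part is $w'$-separated, and its length is at least
\[
\frac{\beta}{2}\Big(\ell-\frac{\ell_*}{\beta}\Big)\ge\frac{0.99\beta-1}{2}\,\ell_*>\frac{2\ell_*}{\beta},
\]
because $\beta\ge1+\sqrt3$. This is a contradiction.

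Case (II). $\ell_*>1-1/\beta$. We claim that if some $w$-separated arc is longer than $1-1/\beta$, then the whole circle is $w'$-separated. Indeed, the major arc has length at least $2/\beta$, so it contains two preimages of any given point at distance $1/\beta$ from each other. The complement of the separated arc is shorter than $1/\beta$, and cannot contain both. This proves the claim.

Hence the whole circle is $w$-separated for some word $w$, and we choose such a word with as many ones as possible. It is not constant. By the claim we may rotate it, and so assume that it begins with $01$. By \eqref{eq:minor} the image of its minor arc has length at least $q/\beta>1-1/\beta$. This image is separated for the word $w_2\ldots w_m1$, which has one more $1$ than $w$. The claim now contradicts the choice of $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:1}]
Part (i) follows from Lemma \ref{lem:congruence} and Theorem \ref{main:2}, since $s=-1/\beta$ corresponds to $\alpha=1/\beta$. Part (ii) follows from Lemma \ref{lem:renorm} and Corollary \ref{cor:3}. Part (iii) follows from Lemma \ref{lem:multinacci} and Proposition \ref{prop:stable}, by compactness. Finally, $\beta_{1,m}<2$ has $P(1)=1-m$, so (i) applies for $m\ge3$. For the golden ratio $\beta_{1,2}$ the dimension is zero by Theorem \ref{th:bck}.
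\end{proof}

\section{Final remarks}

The proof shows why the full dimension is easy to miss. Let $\beta$ be the tribonacci number and let $\alpha$ be slightly smaller than $1/\beta$. By Lemma \ref{lem:congruence} the two endpoint orbits have opposite parity, and they keep it until one of them enters an interval of length $(1/\beta-\alpha)/(\beta-1)$. So there is no lower bound, uniform in $\alpha$, for the rate at which matching occurs. The subsets of $A_\beta$ of dimension close to one that we construct lie in very small neighbourhoods of $1/\beta$.

Corollary \ref{cor:3} can also be read in the other direction. Together with Theorem \ref{th:bck} and Theorem \ref{main:1}(iii), it shows that the coincidence condition \eqref{eq:C} holds for all quadratic Pisot numbers and for all $\beta_{q,m}$ with $q\ge2$.

We have not computed the exact value of $\dim_HA_\beta$ in Theorem \ref{main:1}(iii), and we have not decided \eqref{eq:C} for every Pisot number. We expect that Lemmas \ref{lem:congruence} and \ref{lem:renorm} describe the only obstructions. This would extend, for the remaining slopes, the theorem of Barge \cite{Barge} from $\alpha=0$ to all $\alpha$.

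\begin{conjecture}
Let $\beta$ be a Pisot number with minimal polynomial $P$. Then $\dim_HA_\beta=1$ if and only if $\beta<\sqrt2$, or $\beta<2$ and $|P(1)|\ne1$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{BK}
S.~Baker and D.~Kong.
\newblock Two bifurcation sets arising from the beta transformation with a hole at $0$.
\newblock {\em Indag. Math.}, 31, 2020.

\bibitem{Barge}
M.~Barge.
\newblock The Pisot conjecture for $\beta$-substitutions.
\newblock {\em Ergodic Theory Dynam. Systems}, 38:444--472, 2018.

\bibitem{BKw}
M.~Barge and J.~Kwapisz.
\newblock Geometric theory of unimodular Pisot substitutions.
\newblock {\em Amer. J. Math.}, 128:1219--1282, 2006.

\bibitem{Brauer}
A.~Brauer.
\newblock On algebraic equations with all but one root in the interior of the unit circle.
\newblock {\em Math. Nachr.}, 4:250--257, 1951.

\bibitem{BCK}
H.~Bruin, C.~Carminati, and C.~Kalle.
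\newblock Matching for generalised $\beta$-transformations.
\newblock {\em Indag. Math.}, 28:55--73, 2017. arXiv:1610.01872.

\bibitem{BKe}
H.~Bruin and G.~Keszthelyi.
\newblock On co-$\sigma$-porosity of the parameters with dense critical orbits for skew tent maps and matching on generalized $\beta$-transformations.
\newblock arXiv:2106.04711.

\bibitem{DH}
K.~Dajani and Y.~Huang.
\newblock Approximation properties of intermediate $\beta$-expansions.
\newblock {\em Acta Arith.}, published online. arXiv:2409.14428.

\bibitem{Glendinning}
P.~Glendinning.
\newblock Topological conjugation of Lorenz maps by $\beta$-transformations.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 107:401--413, 1990.

\bibitem{Hejda}
T.~Hejda.
\newblock Multiple tilings associated to $d$-Bonacci beta-expansions.
\newblock {\em Monatsh. Math.}, 187:275--291, 2018.

\bibitem{KS}
C.~Kalle and W.~Steiner.
\newblock Beta-expansions, natural extensions and multiple tilings associated with Pisot units.
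\newblock {\em Trans. Amer. Math. Soc.}, 364:2281--2318, 2012.

\bibitem{LY}
A.~Lasota and J.~A. Yorke.
\newblock On the existence of invariant measures for piecewise monotonic transformations.
\newblock {\em Trans. Amer. Math. Soc.}, 186:481--488, 1973.

\bibitem{Solomyak}
B.~Solomyak.
\newblock Dynamics of self-similar tilings.
\newblock {\em Ergodic Theory Dynam. Systems}, 17:695--738, 1997.

\bibitem{SLD}
Y.~Sun, B.~Li, and Y.~Ding.
\newblock Subshifts of finite type and matching for intermediate $\beta$-transformations.
\newblock arXiv:2211.15239.

\bibitem{Urbanski}
M.~Urba\'nski.
\newblock On Hausdorff dimension of invariant sets for expanding maps of a circle.
\newblock {\em Ergodic Theory Dynam. Systems}, 6:295--309, 1986.

\end{thebibliography}

\end{document}
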